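\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[prop]{Remark}
\renewcommand{\theprop}{\arabic{section}.\Alph{prop}}
\DeclareMathOperator{\Po}{Po}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\var}{var}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathfrak{N}}
\newcommand{\law}{\mathscr{L}}
\newcommand{\dtv}{d_{TV}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\sfQ}{\mathsf{Q}}

\begin{document}

\title{Distance estimates without logarithms\\ for dependent thinnings of general point processes}
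\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schuhmacher [Electron.\ J.\ Probab.\ {\bf 14} (2009), 1080--1116] bounded the total variation distance and the Barbour--Brown distance $d_2$ between a dependently thinned point process and a Poisson process. His $d_2$-bound, like the general theorem of Barbour and Brown behind it, carries a factor of order $(\log\lambda)/\lambda$, where $\lambda$ is the expected number of points. We show that this factor can be replaced by $3/\lambda$, for every point process and every measurable retention field. No density and no local dependence of the retention field are required. The proof uses an explicit solution of the Stein equation that does not come from the immigration-death process. We also sharpen the weak dependence term in the total variation bound, by a factor that can be of order $\lambda^{-1/2}$. The new factors have optimal order. Applications to thinning by a Boolean model and to Mat\'ern type~I thinning give $d_2$-bounds that do not depend on the size of the window.
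\end{abstract}

\section{Introduction}

Let $\xi$ be a point process and $\pi$ a $[0,1]$-valued random field on a compact metric space $\X$. Given both, keep each point $s$ of $\xi$ with probability $\pi(s)$, independently of the other points. The surviving points form the \emph{thinning} $\xi_\pi$. When the retention probabilities are small, its behavior is governed by the random measure $\Lambda(dx):=\pi(x)\,\xi(dx)$: by results of Kallenberg \cite{k75} and Brown \cite{b79}, the thinnings converge in distribution precisely when the measures $\Lambda$ do, and the limit is a Cox process. If $\Lambda$ is nearly deterministic, one therefore expects $\xi_\pi$ to be close to the Poisson process with expectation measure $\mu:=\EE\Lambda$.

Schuhmacher quantified this in \cite{s05} and, in sharper form, in \cite{s09}. Write $\lambda:=\mu(\X)$. Choose for each $x$ a neighborhood $N_x$ of strong dependence, and let $b$ be the expected number of ordered pairs of neighboring points in $\xi_\pi$ plus the same number for the Poisson process (see \eqref{eq:bthin}).

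\begin{thm}[{\cite[Theorem 3.A]{s09}}]\label{thm:old}
Suppose that $\xi$ has a density with respect to a simple Poisson process with expectation measure $\alpha$, and that $(\xi,\pi)$ satisfies the regularity and strict local dependence conditions of \cite[Subsection~3.1]{s09}. Let $\beta^*:=\int(\breve\beta+2\breve\gamma)\,d\alpha$, with the mixing functions $\breve\beta,\breve\gamma$ defined there. Then
\[
\dtv\bigl(\law(\xi_\pi),\Po(\mu)\bigr)\le b+\beta^*,\qquad
d_2\bigl(\law(\xi_\pi),\Po(\mu)\bigr)\le M_2\,b+M_1\beta^*,
\]
where $M_1:=\min\bigl(1,1.647/\sqrt\lambda\bigr)$ and $M_2:=\min\bigl(1,\frac{11}{6\lambda}(1+2\log^+\frac{6\lambda}{11})\bigr)$.
\end{thm}

The logarithm in $M_2$ is inherited from the theorem of Barbour and Brown \cite{bb92}, and it is absent when only the total numbers of points are compared. Brown and Xia \cite{bx95} proved that it cannot be removed from the underlying estimate for the Stein equation, and R\"ollin \cite{r12} constructed a process for which it appears in the exact order of $d_2$. A way around it was developed in \cite{bwx00,bx01,cx04,x05}. In the best version, $M_2$ is replaced by the random factor
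\begin{equation}\label{eq:xia}
\frac{3.5}{\lambda}+\frac{2.5}{\xi_\pi(N_x^c)+1}
\end{equation}
inside the expectations, which then have to be estimated model by model. Schuhmacher noted in \cite[Remark~3.B]{s09b} that no general bound without the logarithm was available, and we know of none since. Later work on thinnings, such as \cite{dv18,bsy22,h25}, concerns other metrics or particular models.

Here we obtain such a bound. For arbitrary $\xi$ and $\pi$ we prove
\begin{align*}
\dtv\bigl(\law(\xi_\pi),\Po(\mu)\bigr)&\le b+\min(\beta,4\kappa),\\
d_2\bigl(\law(\xi_\pi),\Po(\mu)\bigr)&\le \frac{3b+\beta}{\lambda}+\sqrt{\frac{2}{e\lambda}}\;\beta_0 .
\end{align*}
The coefficient $\beta$ measures long range dependence and is at most $\beta^*$ in the setting of Theorem~\ref{thm:old}. The coefficient $\beta_0\le\beta$ measures only the dependence on the \emph{number} of distant points. Finally, $\kappa$ is a Hellinger version of $\beta$, which can be as small as a constant times $\beta/\sqrt\lambda$. In particular Theorem~\ref{thm:old} holds with $\min(1,3/\lambda)$ in place of $M_2$. Since $\pi\equiv1$ is allowed, the logarithm disappears from the Barbour--Brown theorem itself.

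There is no conflict with \cite{bx95,r12}, which concern the solution of the Stein equation obtained from the immigration-death process. Written as a first order equation, the Stein equation has many solutions, as Chen and Xia point out in \cite[Section~3]{cx06}. We construct one that has uniformly good bounds.

Section~\ref{sec:prelim} contains this construction and the resulting estimates for a general point process. Section~\ref{sec:bounds} gives the bounds for thinnings and shows to what extent they are optimal. Section~\ref{sec:appl} revisits the two applications of \cite{s09}. Two computations are deferred to the appendix.

\section{Preliminaries}\label{sec:prelim}

Throughout, $(\X,d_0)$ is a compact metric space with $d_0\le1$, and $\N$ is the space of finite point measures on $\X$ with its usual $\sigma$-algebra. Multiple points are allowed. We write $|\varrho|$ for the total mass of a measure and $\|\cdot\|$ for the total variation norm. The symbol $\Po(\cdot)$ denotes a Poisson process distribution or a Poisson distribution, according to its argument.

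\subsection{Metrics}

For probability measures, $\dtv(P,Q):=\frac12\|P-Q\|$. For finite measures $P,Q$ with densities $\mathsf p,\mathsf q$ with respect to a common measure, set $H(P,Q)^2:=\int(\sqrt{\mathsf p}-\sqrt{\mathsf q})^2$. Neither $\|P-Q\|$ nor $H(P,Q)$ increases when the same probability kernel is applied to $P$ and $Q$.

For $\varrho=\sum_{i=1}^n\delta_{s_i}$ and $\sigma=\sum_{j=1}^m\delta_{t_j}$ with $n\le m$, put
\[
d_1'(\varrho,\sigma)=d_1'(\sigma,\varrho):=m-n+\min_\iota\sum_{i=1}^n d_0(s_i,t_{\iota(i)}),
\]
the minimum being over injections $\iota$. Let $d_1(\varrho,\sigma):=d_1'(\varrho,\sigma)/n$ if $m=n\ge1$, let $d_1(\varrho,\sigma):=1$ if $m\ne n$, and let $d_1(0,0):=0$. Denote by $\mathcal F_2$ the set of functions $f:\N\to[0,1]$ that are $1$-Lipschitz for $d_1$. The Barbour--Brown metric is
\[
d_2(P,Q):=\sup_{f\in\mathcal F_2}\Bigl|\int f\,dP-\int f\,dQ\Bigr| .
\]
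It lies between the total variation distance of the total numbers of points and $\dtv(P,Q)$.

\subsection{Two solutions of the Stein equation}

Let $\eta$ be a point process with expectation measure $\mu$, where $0<\lambda:=|\mu|<\infty$, and put $\nu:=\mu/\lambda$. The reduced Palm processes $\eta_x$ are defined in distribution by
\[
\EE\int F(x,\eta-\delta_x)\,\eta(dx)=\int\EE F(x,\eta_x)\,\mu(dx)
\]
for measurable $F\ge0$; see \cite[Chapter~10]{k86}. Following \cite{cx04}, define for bounded measurable $v:\X\times\N\to\RR$
\[
\D v(\varrho):=\int v(x,\varrho)\,\mu(dx)-\int v(x,\varrho-\delta_x)\,\varrho(dx),
\]
so that
\begin{equation}\label{eq:palm}
\EE\,\D v(\eta)=\int\bigl(\EE v(x,\eta)-\EE v(x,\eta_x)\bigr)\,\mu(dx).
\end{equation}
The Stein equation for a test function $f$ is
\begin{equation}\label{eq:stein}
\D v=f-\Po(\mu)(f).
\end{equation}
We write $\Delta v:=\sup_{x,y,\varrho}|v(x,\varrho+\delta_y)-v(x,\varrho)|$.

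For $f\in\mathcal F_2$ let $\bar f(n):=\EE f(\sum_{i=1}^n\delta_{U_i})$, where the $U_i$ are i.i.d.\ with law $\nu$. Then $\Po(\mu)(f)=\Po(\lambda)(\bar f)$. Let $g(1),g(2),\ldots$ be determined by the Stein--Chen equation
\begin{equation}\label{eq:chen}
\lambda g(n+1)-ng(n)=\bar f(n)-\Po(\lambda)(\bar f),\qquad n\ge0 .
\end{equation}
We use the classical estimates
\begin{equation}\label{eq:g}
|g(n)|\le\sqrt{2/(e\lambda)},\qquad|g(n+1)-g(n)|\le1/\lambda\qquad(n\ge1).
\end{equation}
They are given for indicator test functions in \cite[Lemma~1.1.1 and Remark~10.2.4]{bhj92}, and extend to $\bar f=\int_0^1 1_{\{\bar f>t\}}\,dt$ by linearity.

The next proposition is the key to our results. Its proof builds an antisymmetric function from the Poisson equation of a resampling chain, a device familiar from the method of exchangeable pairs (see \cite{c05}).

\begin{prop}\label{prop:new}
For every $f\in\mathcal F_2$ there is a measurable $u:\X\times\N\to[-1,1]$ with
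\begin{equation}\label{eq:u}
\D u(\varrho)=\lambda\bigl(f(\varrho)-\bar f(|\varrho|)\bigr)\qquad(\varrho\in\N).
\end{equation}
Moreover, the function $v(x,\varrho):=g(|\varrho|+1)+u(x,\varrho)/\lambda$ solves \eqref{eq:stein} and satisfies
\begin{equation}\label{eq:vlip}
|v(x,\varrho)-v(x,\sigma)|\le\frac3\lambda\,d_1'(\varrho,\sigma)\qquad(x\in\X,\ \varrho,\sigma\in\N).
\end{equation}
In particular $\Delta v\le3/\lambda$.
\end{prop}

\begin{proof}
Fix $n\ge1$, and identify functions of $n$-point configurations with symmetric functions on $\X^n$. Changing one argument of $f$ from $y$ to $z$ changes its value by at most $d_0(y,z)/n$. Let $\Pi_i$ be the operator that integrates out the $i$th argument with respect to $\nu$. The $\Pi_i$ are commuting projections, so
\[
T_t:=\prod_{i=1}^n\bigl(e^{-t}I+(1-e^{-t})\Pi_i\bigr)=\exp\Bigl(t\sum_{i=1}^n(\Pi_i-I)\Bigr).
\]
The function $T_tf$ is symmetric. Only the terms with $I$ in the $i$th factor depend on the $i$th argument. Hence changing this argument from $y$ to $z$ changes $T_tf$ by at most $e^{-t}d_0(y,z)/n$. If a second argument is also changed, the resulting mixed second difference is at most $2e^{-2t}d_0(y,z)/n$ in absolute value. The $\nu^n$-mean of $T_tf$ is $\bar f(n)$, so the first of these bounds gives $|T_tf-\bar f(n)|\le e^{-t}$. We may thus define
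\[
h:=\int_0^\infty\bigl(T_tf-\bar f(n)\bigr)\,dt .
\]
This function has three properties:
\begin{itemize}
\item[(a)] changing one argument from $y$ to $z$ changes $h$ by at most $d_0(y,z)/n$;
\item[(b)] the mixed second differences of $h$ described above are at most $d_0(y,z)/n$ in absolute value;
\item[(c)] $\sum_{i}(I-\Pi_i)h=-\int_0^\infty\frac{d}{dt}T_tf\,dt=f-\bar f(n)$.
\end{itemize}
Doing this for every $n$ defines $h$ on $\N\setminus\{0\}$. Set $u(x,0):=0$ and, for $\varrho=\sum_{i=1}^n\delta_{s_i}$,
\[
u(x,\varrho):=\sum_{i=1}^n\bigl[h(\varrho)-h(\varrho-\delta_{s_i}+\delta_x)\bigr].
\]
By (a), $u$ is continuous and $|u|\le1$. By (c),
\[
\int u(x,\varrho)\,\mu(dx)=\lambda\bigl(f(\varrho)-\bar f(n)\bigr),
\]
and this also holds for $n=0$. The other term of $\D u$ vanishes by antisymmetry:
\[
\int u(x,\varrho-\delta_x)\,\varrho(dx)=\sum_{j=1}^n\sum_{i\ne j}\bigl[h(\varrho-\delta_{s_j})-h(\varrho-\delta_{s_i})\bigr]=0 .
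\]
This proves \eqref{eq:u}. Applying $\D$ to $(x,\varrho)\mapsto g(|\varrho|+1)$ gives the left side of \eqref{eq:chen} with $n=|\varrho|$, so $v$ solves \eqref{eq:stein}.

If $|\varrho|\ne|\sigma|$, then \eqref{eq:g} and $|u|\le1$ bound the left side of \eqref{eq:vlip} by $\bigl(\bigl||\varrho|-|\sigma|\bigr|+2\bigr)/\lambda\le3d_1'(\varrho,\sigma)/\lambda$. For equal total masses, move one point $s_j$ from $y$ to $z$. The $j$th summand of $u(x,\varrho)$ changes by at most $d_0(y,z)/n$ by (a), and so does every other summand by (b). Moving the points one at a time along an optimal matching gives $|u(x,\varrho)-u(x,\sigma)|\le d_1'(\varrho,\sigma)$, which completes the proof of \eqref{eq:vlip}.
\end{proof}

For the total variation metric we use the usual solution. Let $Z_\varrho(t)$ be the sum of an $e^{-t}$-thinning of $\varrho$ and an independent $\Po((1-e^{-t})\mu)$-process. By \cite[Section~2]{bb92}, for measurable $f:\N\to[0,1]$ the function
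\begin{equation}\label{eq:w}
w(x,\varrho):=-\int_0^\infty e^{-t}\,\EE\bigl[f(Z_\varrho(t)+\delta_x)-f(Z_\varrho(t))\bigr]\,dt
\end{equation}
solves \eqref{eq:stein}. If $f\in\mathcal F_2$, then $|w|\le M_1$ by \cite[Proposition~5.16]{x05}. The following bounds are proved in Appendix~A.1. The last one is in the spirit of Barbour's estimates for the multivariate Poisson distribution \cite{b88}.

\begin{prop}\label{prop:w}
We have $|w|\le1$ and $\Delta w\le1$. For all $x\in\X$ and $\varrho,\sigma\in\N$,
\[
|w(x,\varrho+\sigma)-w(x,\varrho)|\le\sqrt{|\sigma|},\qquad\int w(y,\varrho)^2\,\mu(dy)\le1 .
\]
\end{prop}

\subsection{Distance estimates for a general point process}

Let $N\subset\X^2$ be measurable and put $N_x:=\{y;\,(x,y)\in N\}$. Then $(x,\varrho)\mapsto\varrho|_{N_x^c}$ is measurable \cite[after (2.4)]{cx04}. Define
\begin{equation}\label{eq:b}
b:=\int\bigl(\EE\eta(N_x)+\EE\eta_x(N_x)\bigr)\,\mu(dx),
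\end{equation}
and two measures on $\X\times\N$ by
\[
\sfP(dx,d\varrho):=\mu(dx)\,\PP[\eta|_{N_x^c}\in d\varrho],\qquad
\sfQ(dx,d\varrho):=\mu(dx)\,\PP[\eta_x|_{N_x^c}\in d\varrho].
\]
Set $\beta:=\|\sfQ-\sfP\|$ and $\kappa:=H(\sfQ,\sfP)$. Let $\beta_0\le\beta$ be the norm of the image of $\sfQ-\sfP$ under $(x,\varrho)\mapsto(x,|\varrho|)$.

\begin{thm}\label{thm:gen}
For every point process $\eta$ with $0<\lambda<\infty$ and every measurable $N$,
\begin{align*}
\text{(i)}\quad&\dtv\bigl(\law(\eta),\Po(\mu)\bigr)\le b+\min(\beta,4\kappa);\\
\text{(ii)}\quad&d_2\bigl(\law(\eta),\Po(\mu)\bigr)\le\frac{3b+\beta}{\lambda}+\sqrt{\frac2{e\lambda}}\;\beta_0;\\
\text{(iii)}\quad&d_2\bigl(\law(\eta),\Po(\mu)\bigr)\le\dtv\bigl(\law(|\eta|),\Po(\lambda)\bigr)+\frac{2b+\beta}\lambda;\\
\text{(iv)}\quad&d_2\bigl(\law(\eta),\Po(\mu)\bigr)\le\frac3\lambda\Bigl(b+\int\tau\,d\mu\Bigr).
\end{align*}
In (iv), $\tau$ is any measurable function such that, for $\mu$-almost every $x$, some coupling of $\eta_x$ and $\eta$ satisfies $\EE d_1'(\eta_x|_{N_x^c},\eta|_{N_x^c})\le\tau(x)$.
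\end{thm}

\begin{rem}
The bound $b+\beta$ in (i) is due to Barbour and Brown \cite{bb92}. Statements (ii) and (iv) improve their $d_2$-bounds and those of \cite[Theorem~3.4]{cx04} and \cite{x05}; note that $3/\lambda$ is smaller than \eqref{eq:xia} for every realization. Without neighborhoods, an entropy bound related to the term $4\kappa$ follows from Wu's logarithmic Sobolev inequality \cite{w00}. For $N=\emptyset$, statement (iii) takes the simple form
\[
d_2\bigl(\law(\eta),\Po(\mu)\bigr)\le\dtv\bigl(\law(|\eta|),\Po(\lambda)\bigr)+2\int\dtv\bigl(\law(\eta_x),\law(\eta)\bigr)\,\nu(dx).
\]
The example that proves Proposition~\ref{prop:opt}(b) shows that the constant $2$ here is best possible.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Let $v$ be any bounded measurable function. In \eqref{eq:palm}, remove the points of $\eta$ and of $\eta_x$ that lie in $N_x$, one at a time. This gives
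\begin{equation}\label{eq:basic}
|\EE\,\D v(\eta)|\le b\,\Delta v+\Bigl|\int v\,d(\sfQ-\sfP)\Bigr| .
\end{equation}

Let $f\in\mathcal F_2$ and take $u,v$ from Proposition~\ref{prop:new}. The last term of \eqref{eq:basic} is at most $\sqrt{2/(e\lambda)}\,\beta_0+\beta/\lambda$ by \eqref{eq:g} and $|u|\le1$. It is also at most $(3/\lambda)\int\tau\,d\mu$ by \eqref{eq:vlip}. This proves (ii) and (iv). By \eqref{eq:u},
\[
\EE f(\eta)-\Po(\mu)(f)=\bigl(\EE\bar f(|\eta|)-\Po(\lambda)(\bar f)\bigr)+\lambda^{-1}\EE\,\D u(\eta).
\]
Since $0\le\bar f\le1$ and $\Delta u\le2$, applying \eqref{eq:basic} to $u$ proves (iii).

For (i), let $f$ be an indicator and apply \eqref{eq:basic} to $w$. The bound $b+\beta$ is immediate. For the other bound we may assume $b+4\kappa\le1$. By Proposition~\ref{prop:w},
\[
|w(x,\eta|_{N_x^c})|\le|w(x,\eta)|+\sqrt{\eta(N_x)},
\]
and hence $\|w\|_{L^2(\sfP)}\le1+\sqrt b$. Write the difference of the densities of $\sfQ$ and $\sfP$ as
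\[
\mathsf q-\mathsf p=2\sqrt{\mathsf p}\,(\sqrt{\mathsf q}-\sqrt{\mathsf p})+(\sqrt{\mathsf q}-\sqrt{\mathsf p})^2 .
\]
The Cauchy--Schwarz inequality and $|w|\le1$ give
\[
\Bigl|\int w\,d(\sfQ-\sfP)\Bigr|\le2(1+\sqrt b)\kappa+\kappa^2\le4\kappa,
\]
where the last step uses $2\sqrt b\le1+b\le2-4\kappa$.
\end{proof}

\section{The distance bounds}\label{sec:bounds}

\subsection{Setting}\label{ssec:setting}

Let $\xi=\sum_{i=1}^V\delta_{S_i}$ be any point process on $\X$, and let $\pi:\Omega\times\X\to[0,1]$ be any jointly measurable random field. Then $\xi_\pi=\sum_iX_i\delta_{S_i}$, where, given $(\xi,\pi)$, the $X_i$ are independent indicators with means $\pi(S_i)$. Put
\[
\Lambda:=\sum_i\pi(S_i)\delta_{S_i},\qquad
\Lambda^{[2]}:=\sum_{i\ne j}\pi(S_i)\pi(S_j)\delta_{(S_i,S_j)},\qquad
\hat\xi:=\sum_i\delta_{(S_i,\pi(S_i))}.
\]
We assume only that $\mu:=\EE\Lambda$ has total mass $\lambda\in(0,\infty)$.

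Choose a measurable $N\subset\X^2$ with $x\in N_x$ for all $x$, and set
\begin{equation}\label{eq:bthin}
b:=(\EE\Lambda)^2(N)+\EE\Lambda^{[2]}(N).
\end{equation}
To a jointly measurable family $Y=(Y_x)_{x\in\X}$ of random elements we attach the measures
\[
\sfQ_Y(C):=\EE\int1_C(x,Y_x)\,\Lambda(dx),\qquad
\sfP_Y(C):=\EE\int1_C(x,Y_x)\,\mu(dx),
\]
and the coefficients $\beta[Y]:=\|\sfQ_Y-\sfP_Y\|$ and $\kappa[Y]:=H(\sfQ_Y,\sfP_Y)$. If $\sfQ_Y$ has a density $\psi$ with respect to $\sfP_Y$, then $\psi_x:=\psi(x,Y_x)$ is the relative conditional intensity of $\Lambda$ at $x$ given $Y_x$, and
\begin{equation}\label{eq:psi}
\beta[Y]=\int\EE|\psi_x-1|\,\mu(dx),\qquad\kappa[Y]^2=\int\EE(\sqrt{\psi_x}-1)^2\,\mu(dx).
\end{equation}
Let $\beta$ and $\kappa$ be the coefficients for $Y_x=\xi_\pi|_{N_x^c}$, and let $\beta_0:=\beta[Y]$ for $Y_x=\xi_\pi(N_x^c)$. Let $\hat\beta$ and $\hat\kappa$ be the coefficients for $Y_x=\hat\xi|_{N_x^c\times[0,1]}$; these involve $(\xi,\pi)$ only.

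\subsection{Results}

\begin{thm}\label{thm:main}
In the setting of Subsection~\ref{ssec:setting} we have $\beta_0\le\beta\le\hat\beta$ and $\kappa\le\hat\kappa$, and
\begin{align*}
\text{(i)}\quad&\dtv\bigl(\law(\xi_\pi),\Po(\mu)\bigr)\le b+\min(\beta,4\kappa);\\
\text{(ii)}\quad&d_2\bigl(\law(\xi_\pi),\Po(\mu)\bigr)\le\frac{3b+\beta}{\lambda}+\sqrt{\frac2{e\lambda}}\;\beta_0;\\
\text{(iii)}\quad&d_2\bigl(\law(\xi_\pi),\Po(\mu)\bigr)\le\dtv\bigl(\law(|\xi_\pi|),\Po(\lambda)\bigr)+\frac{2b+\beta}\lambda .
\end{align*}
\end{thm}

\begin{cor}\label{cor:main}
In the same setting,
\[
d_2\bigl(\law(\xi_\pi),\Po(\mu)\bigr)\le\min\Bigl(1,\frac3\lambda\Bigr)\,b+M_1\beta .
\]
\end{cor}

\begin{rem}[Comparison with \cite{s09}]
Under the assumptions of Theorem~\ref{thm:old}, our $\beta$ equals the weak dependence term of \cite[Theorem~2.C]{s09} for the process $\xi_\pi$; this follows from \cite[Proposition~A.A]{s09}. The proof of \cite[Theorem~3.A]{s09} bounds that term by $\beta^*$. So Theorem~\ref{thm:old} and its corollaries in \cite{s09} remain true with $M_2$ replaced by $\min(1,3/\lambda)$, which never exceeds $M_2$. The density, the evaluable path space, the regular conditional distribution and the strict local dependence assumed there play no role in Theorem~\ref{thm:main}. Our bounds do not involve $d_0$, so they are unaffected by a contraction of the state space.
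\end{rem}

The gain in total variation is easiest to see for a constant retention field.

\begin{cor}[Constant case]\label{cor:const}
Let $\pi\equiv p$, and let $\mu_1$ and $\mu_{[2]}$ be the first two factorial moment measures of $\xi$. Suppose that $\xi$ has a relative conditional intensity $\psi_x$ given $\xi|_{N_x^c}$, with $\EE|\psi_x-1|\le\eps_1$ and $\EE(\psi_x-1)^2\le\eps_2^2$ for all $x$. Then
\[
\dtv\bigl(\law(\xi_p),\Po(p\mu_1)\bigr)\le p^2\bigl(\mu_1^2(N)+\mu_{[2]}(N)\bigr)+\min\bigl(\lambda\eps_1,\,4\sqrt\lambda\,\eps_2\bigr).
\]
\end{cor}

The corresponding result in \cite[Corollary~3.C]{s09} has only the first entry of the minimum.

Neighborhoods can be avoided altogether by a coupling. For simple $\xi$, define the random measures $\Lambda_x$ in distribution by
\[
\EE\int F(x,\Lambda|_{\{x\}^c})\,\Lambda(dx)=\int\EE F(x,\Lambda_x)\,\mu(dx).
\]

\begin{thm}[Coupling bound]\label{thm:coup}
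Let $\xi$ be simple. Let $\tau$ be a measurable function such that, for $\mu$-almost every $x$, some coupling satisfies $\EE\|\Lambda_x-\Lambda\|\le\tau(x)$. Then
\[
d_2\bigl(\law(\xi_\pi),\Po(\mu)\bigr)\le\min\Bigl(1,\frac3\lambda\Bigr)\int\tau\,d\mu .
\]
If one can achieve $\Lambda_x\ge\Lambda$ for almost all $x$, or $\Lambda_x\le\Lambda$ for almost all $x$, then the integral may be replaced by $\bigl|\var|\xi_\pi|-\lambda\bigr|$.
\end{thm}

We turn to optimality. Let $\varphi$ be the standard normal density, so that $\varphi(1)=0.2419\ldots$. Let $M^*(\lambda)$ be the smallest constant such that $d_2(\law(\xi_\pi),\Po(\mu))\le M^*(\lambda)\,b$ for all spaces, thinnings and neighborhoods with $|\mu|=\lambda$ and $\beta=0$.

\begin{prop}\label{prop:opt}
\begin{itemize}
\item[(a)] For every $\lambda>0$,
\[
\frac1{\lambda+2}\le M^*(\lambda)\le\min\Bigl(1,\frac3\lambda\Bigr).
\]
Moreover $\liminf_{\lambda\to\infty}\lambda M^*(\lambda)\ge1+\varphi(1)$.
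\item[(b)] In Theorem~\ref{thm:main}(iii), the term $\beta/\lambda$ cannot be replaced by $c\beta/\lambda$ for any constant $c<1$, even when $b=0$.
\item[(c)] For every sufficiently large $\lambda$ there is a thinning with $b=0$ and $\beta_0=\beta\ge\sqrt\lambda\,\kappa>0$ such that
\[
d_2\bigl(\law(\xi_\pi),\Po(\mu)\bigr)=\dtv\bigl(\law(\xi_\pi),\Po(\mu)\bigr)\ge\max\bigl(0.3\,\beta/\sqrt\lambda,\ 0.48\,\kappa\bigr).
\]
\end{itemize}
\end{prop}

\begin{rem}
By (a) and (c), the factors $1/\lambda$ of $b$ and $1/\sqrt\lambda$ of $\beta_0$ have the right order. In (c) the new total variation bound $4\kappa$ has the right order, whereas the earlier bound $\beta$ is too large by a factor of order $\sqrt\lambda$. Part (a) also shows that the Stein--Chen factor $1/\lambda$ for the total counts does not carry over to $d_2$ with constant $1$. We have not determined the best constant in front of $b/\lambda$; it lies between $1.24$ and $3$.
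\end{rem}

\subsection{Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We apply Theorem~\ref{thm:gen} to $\eta:=\xi_\pi$, whose expectation measure is $\mu$, and identify the terms. We have $\int\EE\eta(N_x)\,\mu(dx)=\mu^2(N)$ and
\[
\int\EE\eta_x(N_x)\,\mu(dx)=\EE\sum_{i\ne j}X_iX_j1_N(S_i,S_j)=\EE\Lambda^{[2]}(N).
\]
So \eqref{eq:b} and \eqref{eq:bthin} agree.

Let $Y_x=\xi_\pi|_{N_x^c}$. Clearly $\sfP=\sfP_Y$. Since $S_i\in N_{S_i}$, the configuration $Y_{S_i}$ does not involve $X_i$. Conditioning on $(\xi,\pi)$ and on the $X_j$ with $j\ne i$ therefore gives
\[
\sfQ(C)=\EE\sum_iX_i1_C(S_i,Y_{S_i})=\EE\sum_i\pi(S_i)1_C(S_i,Y_{S_i})=\sfQ_Y(C).
\]
Thus $\beta$, $\beta_0$ and $\kappa$ have the same meaning as in Theorem~\ref{thm:gen}, and (i)--(iii) follow.

Finally, consider the kernel that leaves $x$ fixed and keeps each point of a marked configuration independently with probability equal to its mark. It maps the two measures attached to $\hat\xi|_{N_x^c\times[0,1]}$ to $\sfQ_Y$ and $\sfP_Y$, respectively. Hence $\beta\le\hat\beta$ and $\kappa\le\hat\kappa$.
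\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For $\lambda\ge3$ we have $\sqrt{2/(e\lambda)}+1/\lambda\le1.44/\sqrt\lambda\le M_1$, so the claim follows from Theorem~\ref{thm:main}(ii). For $\lambda<3$, apply \eqref{eq:basic} to $w$, using $\Delta w\le1$ and $|w|\le M_1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:const}]
Here $\Lambda=p\xi$, and $\hat\xi$ carries the same information as $\xi$. By \eqref{eq:psi} and $|\sqrt t-1|\le|t-1|$, we get $\hat\beta\le\lambda\eps_1$ and $\hat\kappa^2\le\lambda\eps_2^2$. Now apply Theorem~\ref{thm:main}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coup}]
Let $\ell=\sum_ip_i\delta_{s_i}$ with finitely many distinct $s_i$ and $p_i\in(0,1]$. Denote by $\Theta\ell$ the point process that contains each $s_i$ independently with probability $p_i$. For bounded measurable $v$, put $F(x,\ell):=\EE v(x,\Theta\ell)$. If $\Theta\ell$ and $\Theta\ell'$ are generated from the same uniform variable at each location, then $\EE\|\Theta\ell-\Theta\ell'\|=\|\ell-\ell'\|$. Hence
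\[
|F(x,\ell)-F(x,\ell')|\le\|\ell-\ell'\|\,\Delta v .
\]
Since $\xi$ is simple, conditioning on $(\xi,\pi)$ gives $\EE v(x,\xi_\pi)=\EE F(x,\Lambda)$ and
\[
\EE\int v(x,\xi_\pi-\delta_x)\,\xi_\pi(dx)=\EE\int F(x,\Lambda|_{\{x\}^c})\,\Lambda(dx)=\int\EE F(x,\Lambda_x)\,\mu(dx).
\]
Therefore $|\EE\,\D v(\xi_\pi)|\le\Delta v\int\tau\,d\mu$. Use the solution from Proposition~\ref{prop:new} if $\lambda\ge3$, and $w$ otherwise.

In the monotone cases we can take $\tau(x)=\bigl|\EE|\Lambda_x|-\lambda\bigr|$, and the sign inside the absolute value does not depend on $x$. Then $\int\tau\,d\mu=|\EE\Lambda^{[2]}(\X^2)-\lambda^2|=\bigl|\var|\xi_\pi|-\lambda\bigr|$.
\end{proof}

Proposition~\ref{prop:opt} is proved in Appendix~A.2.

\section{Applications}\label{sec:appl}

Let $\X\subset\RR^D$ be compact with volume $|\X|>0$, and let $d_0\le1$ be any metric on $\X$ that generates the Euclidean topology. Write $\BB(x,r)$ for closed Euclidean balls. Let $\xi$ be the restriction to $\X$ of a simple stationary point process $\zeta$ with intensity $m\in(0,\infty)$. Let $\mathcal K$ be the second reduced moment measure of $\zeta$, normalized so that the reduced Palm process at the origin has expectation measure $m\mathcal K$. Fix $q\in(0,1]$.

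\subsection{Thinning by an independent Boolean model}

Let $\Xi$ be a stationary Boolean model of balls, independent of $\xi$, with germ intensity $l$ and generic radius $R$, where $\EE R^D<\infty$. Put $\pi(x):=q\,1[x\notin\Xi]$ and
\[
\theta:=\EE\pi(x)=qe^{-l\,\EE|\BB(0,R)|},\qquad\gamma(y):=\EE|\BB(0,R)\cap\BB(y,R)| .
\]
Then $\mu$ is $\theta m$ times Lebesgue measure on $\X$.

\begin{prop}\label{prop:bool}
Suppose that, for almost every $x\in\X$, the process $\xi$ can be coupled with its reduced Palm process $\xi_x$ so that $\EE\|\xi_x-\xi\|\le\tau_0$. Then
\[
d_2\bigl(\law(\xi_\pi),\Po(\mu)\bigr)\le3\theta\Bigl(\tau_0+m\int_{\RR^D}\bigl(e^{l\gamma(y)}-1\bigr)\,\mathcal K(dy)\Bigr).
\]
\end{prop}

\begin{proof}
Let $\pi_x\ge\pi$ be the retention field obtained by discarding the balls that cover $x$. The balls form a Poisson process, so $\pi_x$ has the conditional law of $\pi$ given $x\notin\Xi$, and $\EE\pi_x(x+y)=\theta e^{l\gamma(y)}$. Taking $(\xi,\xi_x)$ independent of $\Xi$, we may thus use $\Lambda_x(dz)=\pi_x(z)\,\xi_x(dz)$. Then
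\begin{align*}
\EE\|\Lambda_x-\Lambda\|&\le\EE\int(\pi_x-\pi)\,d\xi_x+\theta\,\EE\|\xi_x-\xi\|\\
&\le\theta m\int\bigl(e^{l\gamma(y)}-1\bigr)\,\mathcal K(dy)+\theta\tau_0 .
\end{align*}
Apply Theorem~\ref{thm:coup}.
\end{proof}

If $\zeta$ is Poisson, then $\tau_0=0$, $\mathcal K$ is Lebesgue measure, and the integral is finite whenever $\EE R^{2D}<\infty$. The bound then holds uniformly over all windows. In \cite[Subsection~4.1]{s09} the radii have to be bounded, and the $d_2$-estimate obtained from Theorem~\ref{thm:old} grows with $|\X|$.

\subsection{Mat\'ern type I thinning}

Fix $r>0$ and put $\pi(x):=q\,1[\zeta(\BB(x,r)\setminus\{x\})=0]$. This field is jointly measurable and can be used without modification. Let $G(r)$ be the probability that the reduced Palm process of $\zeta$ at $0$ has a point in $\BB(0,r)$. Let $G_{2,y}(r)$ be the probability that the two-point reduced Palm process at $0$ and $y$ has a point in $\BB(0,r)\cup\BB(y,r)$. The thinned process has intensity $m':=mq(1-G(r))$, which we assume to be positive.

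\begin{prop}
Suppose that the restrictions of $\zeta$ to Borel sets at distance more than $r_0$ are independent, and let $\bar r>r_0+2r$. Then
\[
d_2\bigl(\law(\xi_\pi),\Po(\mu)\bigr)\le3m'|\BB(0,\bar r)|+\frac{3m^2q^2}{m'}\int_{r<|y|\le\bar r}\bigl(1-G_{2,y}(r)\bigr)\,\mathcal K(dy).
\]
\end{prop}

\begin{proof}
Take $N_x:=\BB(x,\bar r)\cap\X$. Partition $\X$ into finitely many Borel sets $C$ of diameter less than $\bar r-r_0-2r$, and put $O_C:=\bigcup_{x\in C}N_x^c$. The $r$-neighborhoods of $C$ and $O_C$ are at distance more than $r_0$. Hence $\Lambda|_C$ is independent of $\hat\xi|_{O_C\times[0,1]}$, which gives $\hat\beta=0$. By the second order Campbell--Mecke formula,
\[
b\le|\X|\Bigl(m'^2|\BB(0,\bar r)|+m^2q^2\int_{r<|y|\le\bar r}\bigl(1-G_{2,y}(r)\bigr)\,\mathcal K(dy)\Bigr).
\]
Since $\lambda=m'|\X|$, the claim follows from Theorem~\ref{thm:main}(ii).
\end{proof}

For Poisson $\zeta$, a bound without the logarithm was obtained from non-uniform Stein factors in \cite[Theorem~5.1]{cx04}.

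\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

\subsection*{A.1\quad Proof of Proposition~\ref{prop:w}}

The bound $|w|\le1$ is clear from \eqref{eq:w}. Let $k:=|\sigma|$. We can couple $Z_{\varrho+\sigma}(t)$ and $Z_\varrho(t)$ so that they agree unless a point of $\sigma$ survives. Hence
\[
|w(x,\varrho+\sigma)-w(x,\varrho)|\le2\int_0^\infty e^{-t}\bigl(1-(1-e^{-t})^k\bigr)\,dt=\frac{2k}{k+1}\le\sqrt k .
\]
The case $k=1$ gives $\Delta w\le1$.

Now fix $\varrho'\in\N$ and $s\in(0,1)$, let $\chi\sim\Po(s\mu)$, and put $a(x):=\EE[f(\varrho'+\chi+\delta_x)-f(\varrho'+\chi)]$. By the Mecke formula and $\var f(\varrho'+\chi)\le1/4$,
\[
s\int a^2\,d\mu=\cov\Bigl(f(\varrho'+\chi),\int a\,d\chi\Bigr)\le\frac12\Bigl(s\int a^2\,d\mu\Bigr)^{1/2}.
\]
Thus $\|a\|_{L^2(\mu)}\le1/(2\sqrt s)$. In \eqref{eq:w}, condition on the surviving part $\varrho'$ of $\varrho$ and substitute $s=1-e^{-t}$. Minkowski's inequality then yields
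\[
\|w(\cdot,\varrho)\|_{L^2(\mu)}\le\int_0^1\frac{ds}{2\sqrt s}=1 .
\]
\qed

\subsection*{A.2\quad Proof of Proposition~\ref{prop:opt}}

Let $W\sim\Po(\lambda)$ and $a_n:=\PP[W=n]$, with $a_n=0$ for $n<0$. The central limit theorem and uniform integrability give, as $\lambda\to\infty$,
\begin{equation}\label{eq:clt}
\frac{\EE|W-\lambda|}{\sqrt\lambda}\to2\varphi(0),\qquad
\frac{\EE|(W-\lambda)^2-W|}{\lambda}\to\int|z^2-1|\varphi(z)\,dz=4\varphi(1).
\end{equation}
Below, $d_2$ stands for $d_2(\law(\xi_\pi),\Po(\mu))$, and we always let $\eps\to0$ first, with the other parameters fixed.

\medskip\noindent\emph{A rare cluster.} Let $\X:=A\cup A'$ with $A=[0,1]$, $A'=[2,3]$ and $d_0(x,y)=\min(|x-y|,1)$. Fix $k\ge2$. Let $\xi$ consist of a homogeneous Poisson process on $A$ with expected total $\lambda-k\eps$, together with $k$ independent uniform points on $A'$. Let $\pi=1$ on $A$ and $\pi=J$ on $A'$, where $J$ is an independent indicator with mean $\eps$. Then $|\mu|=\lambda$.

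For $f(\varrho)=F(|\varrho|,\varrho(A'))$ we have, uniformly in $0\le F\le1$,
\begin{equation}\label{eq:exp}
\begin{split}
&\EE f(\xi_\pi)-\Po(\mu)(f)\\
&\qquad=\eps\,\EE\bigl[F(W+k,k)-kF(W+1,1)+(k-1)F(W,0)\bigr]+O(\eps^2).
\end{split}
\end{equation}
Put $c_n:=a_{n-k}-ka_{n-1}+(k-1)a_n$ and $\Sigma:=\sum_nc_n^+=\frac12\sum_n|c_n|$. Applying \eqref{eq:exp} to functions of the total count gives
\begin{equation}\label{eq:count}
\dtv\bigl(\law(|\xi_\pi|),\Po(\lambda)\bigr)=\eps\Sigma+O(\eps^2).
\end{equation}
Now choose
\[
F(n,j):=1[c_n>0]\Bigl(1-\frac{k-1}{n\vee k}\Bigr)+\frac{\min(|j-1|,k-1)}{n\vee k}.
\]
Then $0\le F\le1$. Also $f\in\mathcal F_2$, because $d_1(\varrho,\sigma)\ge|\varrho(A')-\sigma(A')|/n$ when $|\varrho|=|\sigma|=n$. Put $\Sigma':=\sum_nc_n^+(k-1)/(n\vee k)\le\Sigma$. By \eqref{eq:exp} and Jensen's inequality,
\begin{equation}\label{eq:lower}
\begin{split}
\liminf_{\eps\to0}\frac{d_2}\eps&\ge\Sigma-\Sigma'+(k-1)\,\EE\Bigl[\frac1{W+k}+\frac1{W\vee k}\Bigr]\\
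&\ge\Sigma-\Sigma'+\frac{2(k-1)}{\lambda+k}.
\end{split}
\end{equation}
As $\lambda\to\infty$ we have $\Sigma\to0$, since $\sum_n|a_{n-1}-a_n|=\EE|W-\lambda|/\lambda\to0$. Splitting the sum $\Sigma'$ at $n=\lambda/2$ gives
\[
\Sigma'\le2k\Sigma/\lambda+k\,\PP[W<\lambda/2]=o(1/\lambda).
\]

\smallskip\noindent(a) The upper bound is Corollary~\ref{cor:main}. For the lower bounds take $k=2$, with $N_x=A'$ for $x\in A'$ and $N_x=\{x\}$ for $x\in A$. Then $b=2\eps+4\eps^2$, and $\beta=0$ by independence and the Mecke formula. So \eqref{eq:lower} gives
\[
M^*(\lambda)\ge\frac{\Sigma-\Sigma'}2+\frac1{\lambda+2}\ge\frac1{\lambda+2}.
\]
Here $c_n=a_n((n-\lambda)^2-n)/\lambda^2$, so $\lambda\Sigma\to2\varphi(1)$ by \eqref{eq:clt}. This gives the asymptotic claim.

\smallskip\noindent(b) Take $N_x=\{x\}$ for all $x$, so that $b=0$. At $x\in A$ the reduced Palm process of $\xi_\pi$ has the law of $\xi_\pi$. At $x\in A'$ it has $k-1$ points in $A'$, so its law is singular to that of $\xi_\pi$. Hence $\beta=2k\eps$. By \eqref{eq:count} and \eqref{eq:lower}, an admissible constant $c$ satisfies
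\[
c\ge\frac\lambda{2k}\Bigl(\frac{2(k-1)}{\lambda+k}-\Sigma'\Bigr).
\]
Letting $\lambda\to\infty$ and then $k\to\infty$ gives $c\ge1$.

\medskip\noindent\emph{A random level of thinning.} For (c), let $\xi$ be a Poisson process on $[0,1]$ with intensity $2\lambda$. Let $\pi$ be independent of $\xi$ and constant in space, with the values $(1\pm\eps)/2$ equally likely. Take $N_x=\{x\}$, so that $b=0$. With respect to $\Po(\mu)$, the process $\xi_\pi$ has density $L(|\varrho|)$, and by the Mecke formula its reduced Palm processes have density $L(|\varrho|+1)$, where
\begin{align*}
L(n)&=\tfrac12\bigl[(1+\eps)^ne^{-\eps\lambda}+(1-\eps)^ne^{\eps\lambda}\bigr]\\
&=1+\tfrac{\eps^2}2\bigl((n-\lambda)^2-n\bigr)+O(\eps^4K^n)
\end{align*}
for some constant $K$. These densities depend only on the total count. Hence $\beta_0=\beta$ and $d_2=\dtv(\law(\xi_\pi),\Po(\mu))=\frac12\EE|L(W)-1|$. Moreover $L\ge e^{-\lambda}/2$, and $\eps^{-2}(L(n+1)-L(n))\to n-\lambda$. Dominated convergence therefore gives
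\[
\frac{d_2}{\eps^2}\to\frac14\EE|(W-\lambda)^2-W|,\qquad
\frac{\beta}{\eps^2}\to\lambda\,\EE|W-\lambda|,\qquad
\frac{\kappa}{\eps^2}\to\frac\lambda2 .
\]
Letting now $\lambda\to\infty$ and using \eqref{eq:clt}, we obtain
\[
\frac{\sqrt\lambda\,d_2}{\beta}\to\frac1{2\sqrt e}>0.3,\qquad
\frac{d_2}\kappa\to2\varphi(1)>0.48,\qquad
\frac{\beta}{\sqrt\lambda\,\kappa}\to4\varphi(0)>1 .
\]
This proves (c). \qed

\begin{thebibliography}{99}

\bibitem{b88} A.~D. Barbour. Stein's method and Poisson process convergence. \emph{J. Appl. Probab.} 25A (1988), 175--184.

\bibitem{bb92} A.~D. Barbour and T.~C. Brown. Stein's method and point process approximation. \emph{Stochastic Process. Appl.} 43 (1992), 9--31.

\bibitem{bhj92} A.~D. Barbour, L. Holst and S. Janson. \emph{Poisson Approximation}. Oxford University Press, 1992.

\bibitem{bsy22} O. Bobrowski, M. Schulte and D. Yogeshwaran. Poisson process approximation under stabilization and Palm coupling. \emph{Ann. H. Lebesgue} 5 (2022), 1489--1534.

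\bibitem{b79} T.~C. Brown. Position dependent and stochastic thinning of point processes. \emph{Stochastic Process. Appl.} 9 (1979), 189--193.

\bibitem{bwx00} T.~C. Brown, G.~V. Weinberg and A. Xia. Removing logarithms from Poisson process error bounds. \emph{Stochastic Process. Appl.} 87 (2000), 149--165.

\bibitem{bx95} T.~C. Brown and A. Xia. On Stein--Chen factors for Poisson approximation. \emph{Statist. Probab. Lett.} 23 (1995), 327--332.

\bibitem{bx01} T.~C. Brown and A. Xia. Stein's method and birth-death processes. \emph{Ann. Probab.} 29 (2001), 1373--1403.

\bibitem{c05} S. Chatterjee. \emph{Concentration Inequalities with Exchangeable Pairs}. PhD thesis, Stanford University, 2005.

\bibitem{cx04} L.~H.~Y. Chen and A. Xia. Stein's method, Palm theory and Poisson process approximation. \emph{Ann. Probab.} 32 (2004), 2545--2569.

\bibitem{cx06} L.~H.~Y. Chen and A. Xia. Poisson process approximation: from Palm theory to Stein's method. In \emph{Time Series and Related Topics}, IMS Lecture Notes Monogr. Ser. 52, 2006. arXiv:math/0702820.

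\bibitem{dv18} L. Decreusefond and A. Vasseur. Stein's method and Papangelou intensity for Poisson or Cox process approximation. arXiv:1807.02453, 2018.

\bibitem{h25} K. Hlyniana. Neighbour-count dependent thinning of Poisson point processes: correlation structure and Poisson approximation. arXiv:2511.10083, 2025.

\bibitem{k75} O. Kallenberg. Limits of compound and thinned point processes. \emph{J. Appl. Probab.} 12 (1975), 269--278.

\bibitem{k86} O. Kallenberg. \emph{Random Measures}, 4th edition. Akademie-Verlag and Academic Press, 1986.

\bibitem{r12} A. R\"ollin. On the optimality of Stein factors. In \emph{Probability Approximations and Beyond}, Lecture Notes in Statist. 205, Springer, 2012. arXiv:0706.0879.

\bibitem{s05} D. Schuhmacher. Distance estimates for Poisson process approximations of dependent thinnings. \emph{Electron. J. Probab.} 10 (2005), 165--201.

\bibitem{s09} D. Schuhmacher. Distance estimates for dependent thinnings of point processes with densities. \emph{Electron. J. Probab.} 14 (2009), 1080--1116. Numbering refers to arXiv:math/0701728 (January 2007).

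\bibitem{s09b} D. Schuhmacher. Stein's method and Poisson process approximation for a class of Wasserstein metrics. \emph{Bernoulli} 15 (2009), 550--568.

\bibitem{w00} L. Wu. A new modified logarithmic Sobolev inequality for Poisson point processes and several applications. \emph{Probab. Theory Related Fields} 118 (2000), 427--438.

\bibitem{x05} A. Xia. Stein's method and Poisson process approximation. In \emph{An Introduction to Stein's Method} (A.~D. Barbour and L.~H.~Y. Chen, eds.), World Scientific, 2005, 115--181.

\end{thebibliography}

\end{document}
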